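# High-momentum tails identify every eigenstate of $SU(\kappa)$ fermionic mixtures in almost every one-dimensional trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan's contact, the weight of the $k^{-4}$ tail of the momentum distribution, has been proposed as a probe of the Young diagram of a one-dimensional mixture. The support for this proposal consists of few-particle numerical spectra and an ordering theorem for the lowest states of comparable diagrams. Here we prove that, for almost every perturbation of the harmonic trap, however weak, the total contact determines the Young diagram of every eigenstate, ground or excited, for all numbers of particles and components. Unless the gas is fully polarized, the contact even determines the multiplet to which the state belongs. This holds at infinite repulsion and at all finite couplings outside a countable set. The proof rests on the irreducibility of the characteristic polynomial of the exchange chain in each symmetry sector, and on a bound that lets us follow every level to infinite repulsion. We also show that exceptional couplings do occur, already for six fermions.

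## I. Introduction

Ultracold fermions in one-dimensional traps realize mixtures with a tunable $SU(\kappa)$ symmetry [1] and small spin chains without a lattice [2]. At strong repulsion their low-energy physics is that of an exchange chain whose couplings are set by the trap [3,4]. The magnetic structure of a state is specified by a Young diagram, and it is natural to ask whether a simple measurement can reveal it.

Decamp *et al.* [5] proposed to use the total Tan's contact for this purpose. They diagonalized the exchange chain of six harmonically trapped fermions and observed a one-to-one correspondence between contact and symmetry. The analysis was extended to few-particle Bose-Fermi mixtures in Ref. [6]. Decamp, Gong, Loh and Miniatura [7] then proved, for any trap and particle number, that the largest contacts of the sectors are ordered as in the Lieb-Mattis theorem [8]. This ordering does not compare all diagrams, and it does not concern the excited states of a sector. Reference [7] also invokes the generic simplicity of weighted graph Laplacians [9]. That theorem varies all edge weights independently, whereas a trap controls only $N-1$ couplings.

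In this work we prove the correspondence for almost every trap. The result covers all particle numbers, all diagrams, all spin and motional excitations, and finite as well as infinite coupling. It implies in particular that such traps have no accidental degeneracies at generic coupling, the situation described by the symmetry classification of Ref. [10].

Two lines of mathematical work are close to ours. Morozov and Shelukhin [11] proved the absence of accidental degeneracies under generic symmetric $N$-body potentials. We vary only the one-body trap, and we separate contacts as well as energies. Čučković, Stessin and Tchernev [12] showed that the characteristic polynomial of the adjacent transpositions determines a representation of $S_N$. We need its irreducibility, a property which fails for general groups and generating sets [13] and for which we know of no earlier proof for $S_N$. The strategy of following analytic eigenvalue branches into a singular limit is that of Hillairet and Judge [14].

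The paper is organized as follows. Section II defines the model. Section III states three results on the exchange chain and on the strong-coupling limit. Section IV proves the main theorem and discusses its limits, and Sec. V concludes. The appendixes contain the remaining proofs.

## II. Model and quantities of interest

We consider $N\ge2$ particles with Hamiltonian, in harmonic-oscillator units,

$$
H_g=\sum_{j=1}^N\Big[-\tfrac12\partial_j^2+V(x_j)\Big]+g\sum_{i<j}\delta(x_i-x_j),\qquad V(x)=\tfrac12x^2+W(x). \tag{1}
$$

The perturbation $W$ belongs to $C_0(\mathbb R)$, the space of real continuous functions vanishing at infinity, with the supremum norm.

*Symmetry sectors and levels.—* Under permutations of the coordinates, $L^2(\mathbb R^N)=\bigoplus_\lambda S^\lambda\otimes\mathcal H_\lambda$. Here $S^\lambda$ is the irreducible representation of $S_N$ with diagram $\lambda$ and dimension $d_\lambda$, and rows stand for symmetric exchange. We realize $\mathcal H_\lambda$ as the range of a minimal orthogonal projection of the group algebra. For $\kappa$-component fermions, each eigenvector in $\mathcal H_\lambda$ with $\lambda_1\le\kappa$ gives one $SU(\kappa)$ multiplet, and all eigenstates arise in this way. We call the single-column sector $\lambda=(1^N)$ *polarized*.

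The operators $H_g$ form a self-adjoint analytic family of type (B) with compact resolvent. Each $\mathcal H_\lambda$ therefore has an orthonormal basis of eigenvectors $\psi_g$ which, together with their energies $E(g)$, are analytic for all real $g$ (Ref. [15], Theorem VII.3.9 and Remark VII.4.22). We call each such branch a *level*.

*Tan's contact.—* The total contact of a level is given by Tan's relation [5,16],

$$
\mathcal C_{\rm tot}=\lim_{k\to\infty}k^4\sum_\nu n_\nu(k)=\frac K\pi,\qquad K(g)=g^2\frac{dE}{dg}. \tag{2}
$$

It is the same for all states of a multiplet, and it vanishes for polarized levels.

*Infinite repulsion.—* Let $\phi_0,\phi_1,\dots$ be the orbitals of the trap, with energies $\varepsilon_0<\varepsilon_1<\cdots$. For a set $I$ of $N$ orbital labels, put $E_I=\sum_{a\in I}\varepsilon_a$ and $\Psi_I=\det[\phi_a(x_j)]$. This determinant has unit norm on the chamber $x_1<\dots<x_N$. The associated degenerate manifold at $g=\infty$ consists of the functions

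$$
\Phi(x)=c_\sigma\,\Psi_I(x_{\sigma(1)},\dots,x_{\sigma(N)})\quad\text{for } x_{\sigma(1)}<\dots<x_{\sigma(N)}. \tag{3}
$$

The degeneracy is lifted by the exchange chain [3,4]

$$
\mathcal K^I=\sum_{k=1}^{N-1}\alpha^I_k(1+s_k),\qquad \alpha_k^I=\int_{\Omega_k}|\partial_{k+1}\Psi_I|^2 . \tag{4}
$$

Here $s_k=(k,k+1)$, and $\Omega_k$ is the face $x_1<\dots<x_k=x_{k+1}<\dots<x_N$, integrated over its $N-1$ distinct coordinates. The levels at $g=\infty$ are the eigenvectors of $\mathcal K^I$ in the sectors $S^\lambda$. Their values of $K$ are the roots of $P_\lambda(z;\alpha^I)$, where

$$
P_\lambda(z;t_1,\dots,t_{N-1})=\det\nolimits_{S^\lambda}\Big[z-\sum_kt_k(1+s_k)\Big]. \tag{5}
$$

## III. Exchange spectrum and strong-coupling limit

Our first result concerns the chain with its couplings regarded as independent variables.

**Proposition 1.** *For every $N$, the polynomials $P_\lambda(z;t)$ are irreducible over $\mathbb C$ and pairwise different. If $\lambda$ is not polarized, $P_\lambda$ depends on each $t_k$.*

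The first sentence is proved in App. A. For the second, note that the sum of the roots is $\sum_kt_k\,{\rm tr}(1+s_k)$. The trace vanishes only if $s_k=-1$, that is, in the polarized sector.

The couplings of a real gas are not free variables, since one potential fixes them in all manifolds at once. The next result, proved in App. B, shows that the trap leaves enough freedom.

**Proposition 2.** *The quantities $E_I$ and $\alpha^I_k$ are real-analytic functions of $W\in C_0(\mathbb R)$. Let $I\ne I'$ have sizes $N,N'\ge2$, let $n=|I\setminus I'|$, and let $t_1,t_2,\dots$ be positive. There is a sequence of smooth compactly supported $W$, and of numbers $\eta>0$, along which*

$$
\eta^{-2}\alpha^I\to(t_1,\dots,t_{N-1}),\qquad \eta^{-2}\alpha^{I'}\to(t_{n+1},\dots,t_{n+N'-1}). \tag{6}
$$

Finally, we must connect the chain to finite coupling. Perturbation theory in $1/g$ does not suffice, because a level could a priori cross infinitely many others and escape to infinite energy. In App. C we exclude this.

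**Proposition 3.** *For any $W$ and any level, $E(g)$ and $K(g)$ have finite limits as $g\to+\infty$, and $E(\infty)=E_I$ for some set $I$ of size $N$. Suppose that this set is unique. Then every sequence $g\to+\infty$ has a subsequence along which $\psi_g$ converges in $L^2$ to an eigenvector of $\mathcal K^I$, in the same sector, with eigenvalue $K(\infty)$.*

## IV. Symmetry spectroscopy

*Main result.—* We call a trap *resolving* if it satisfies two conditions.

- **(R1)** $E_I\ne E_{I'}$ whenever $I\ne I'$ have the same size.
- **(R2)** For every $I$ and every non-polarized $\lambda$ with $|I|$ boxes, the roots of $P_\lambda(z;\alpha^I)$ are simple and nonzero. No root is shared by two different pairs $(I,\lambda)$, even with different particle numbers.

**Theorem.**

**(a)** *The perturbations $W$ that give a resolving trap form a dense $G_\delta$ subset of $C_0(\mathbb R)$. Moreover, let $W=\sum_l\xi_lw_l$, where the $w_l$ span a dense subspace, the $\xi_l$ are independent random variables with densities, and the series converges uniformly almost surely. Then the trap is resolving with probability one.*

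**(b)** *For a resolving trap there is a countable set $\mathcal G\subset\mathbb R$ with the following property. At $g=\infty$ and at every real $g\notin\mathcal G$, the non-polarized levels, for all $N$ together, have nonzero and pairwise different contacts. At real $g\notin\mathcal G$, different levels with the same $N$ also have different energies.*

**(c)** *For any finite family of levels of a resolving trap, only finitely many positive couplings have to be excluded in (b).*

Thus, for real $g\notin\mathcal G$, each stationary state lies in a single multiplet. If its contact is zero, the state is polarized. Otherwise the contact determines the level, and with it the particle number and the Young diagram. No spin resolution is needed.

*Proof of (a).—* Conditions (R1) and (R2) require that countably many functions $F(W)$ do not vanish. These are the differences $E_I-E_{I'}$, the values $P_\lambda(0;\alpha^I)$, the discriminants of the polynomials $P_\lambda(z;\alpha^I)$, and their pairwise resultants. They are analytic by Proposition 2. We first show that none is identically zero.

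The derivative of $E_I-E_{I'}$ at $W=0$ in the direction $w$ is $\int w\,(\sum_I\phi_a^2-\sum_{I'}\phi_a^2)$. It is nonzero for some $w$, because the squares of the Hermite polynomials have different degrees.

For the other functions, replace the couplings by the limits (6). By Proposition 1 we obtain nonzero homogeneous polynomials in $t$:

- $P_\lambda(0;t)\not\equiv0$, since $P_\lambda$ is irreducible and different from $z$.
- The discriminant is nonzero, since $P_\lambda$ is irreducible.
- For $I=I'$ and $\lambda\ne\mu$, the resultant is that of two different monic irreducible polynomials.
- For $I\neq I'$, the same is true of $P_\lambda(z;t_1,\dots,t_{N-1})$ and $P_\mu(z;t_{n+1},\dots,t_{n+N'-1})$. Each depends on all its variables, and the two lists of variables coincide only if $n=0$ and $N=N'$, that is, if $I=I'$.

Choose positive $t$ at which the polynomial in question is nonzero. Proposition 2 and homogeneity then give a $W$ with $F(W)\ne0$.

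The zero set of a nonzero analytic function is closed and nowhere dense, so Baire's theorem gives the first claim. For the second, let $A_L$ be the event that $F$ vanishes on all of $W+{\rm span}(w_1,\dots,w_L)$. Condition on the $\xi_l$ with $l>L$. Outside $A_L$, the function $F$ is a nonzero analytic function of $\xi_1,\dots,\xi_L$, and its zero set has Lebesgue measure zero. Hence ${\rm Prob}[F(W)=0]\le{\rm Prob}(A_L)$. The events $A_L$ decrease. Their intersection is empty, since on it $F$ would vanish on a dense set. Therefore ${\rm Prob}[F(W)=0]=0$, and a countable union finishes the proof. ∎

*Proof of (b) and (c).—* At $g=\infty$ the statement is (R2). By (R1), Proposition 3 applies to every level. Thus $K(\infty)\neq0$ for each non-polarized level.

Suppose that two different non-polarized levels have the same $K(\infty)$. By (R2) they have the same $I$ and $\lambda$. Along a common subsequence they converge to two orthonormal eigenvectors of $\mathcal K^I$ in $S^\lambda$ with the same eigenvalue. This contradicts (R2).

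Consequently, for two different levels $a,b$ that are not both polarized, $K_a-K_b$ is analytic on $\mathbb R$ and has a nonzero limit at $+\infty$. Its zeros are isolated, and finitely many of them are positive. By Eq. (2), $E_a-E_b$ is analytic and strictly monotone at large $g$, so the same holds for its zeros. Two polarized levels with the same $N$ have constant energies, which differ by (R1). We take for $\mathcal G$ the union of these zero sets over the countably many pairs of levels. ∎

*An example.—* Take Gaussian dimples $w_l=2^{-l}e^{-(x-y_l)^2}$, $l\ge1$, with distinct centers $y_l$ in a bounded interval, and $\xi_l$ uniform in $[-\epsilon,\epsilon]$. The $w_l$ span a dense subspace. Indeed, if a finite measure annihilates all of them, its Gaussian convolution is an entire function whose zeros accumulate, so the measure is zero. Hence, for every $\epsilon>0$, the trap is almost surely resolving, and it differs from the harmonic one by at most $\epsilon$.

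*Exceptional couplings.—* The set $\mathcal G$ cannot be dispensed with, as we prove in App. D.

**Proposition 4.** *For $N=6$ and all sufficiently small $W$, including $W=0$, the ground states of the mixtures $3+1+1+1$ and $2+2+2$ have the same total contact at some coupling $0<g<\infty$. Their diagrams are $(4,1,1)$ and $(3,3)$.*

*Limits of the result.—* The exactly harmonic trap is not resolving, since center-of-mass excitations leave the contact unchanged. We make no claim that the contact determines the diagram there. Proposition 3 does apply to it, so two levels with different contacts at $g=\infty$, such as those found in Ref. [5], have equal contacts for at most finitely many $g>0$.

The theorem also gives no lower bound on the separation of the contacts. A manifold contains $\sum_\lambda d_\lambda\ge\sqrt{N!}$ levels with $0\le K\le2\sum_k\alpha_k^I$. Resolving all of them is therefore realistic only in few-particle experiments.

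## V. Conclusions

We have shown that the symmetry spectroscopy proposed in Ref. [5] holds, in a stronger form, in almost every one-dimensional trap of the form (1). One spin-blind number identifies the multiplet of any non-polarized eigenstate, at infinite repulsion and at all but countably many finite couplings. Since all diagrams were included, the theorem also covers Bose and Bose-Fermi mixtures with equal masses and couplings. A natural next step is to estimate the separation of the low-lying contacts in a given trap.

## Appendix A: Details on the exchange polynomials

A linear change of $z$ turns $P_\lambda$ into $p_\lambda(z;t)=\det_{S^\lambda}(z-\sum_kt_ks_k)$. We prove by induction on $N$ that the $p_\lambda$ are irreducible and pairwise different. For $N=1,2$ they are $z$ and $z\mp t_1$. Let $N\ge3$.

We use three standard facts [17]. The content of a box is its column index minus its row index.

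1. The restriction of $S^\lambda$ to $S_{N-1}$ is the sum of the $S^\mu$ obtained by removing one box, each occurring once.
2. On $S^\nu\subset S^\mu$, where $\mu$ has $N-1$ boxes, the element $\sum_{j\le N-2}(j,N-1)$ acts as the content of the box $\mu/\nu$.
3. Suppose $\nu$ is obtained from $\lambda$ by removing two different corners of $\lambda$. Then $S^\nu$ occurs twice in $S^\lambda$, once for each order of removal. On this two-dimensional multiplicity space, $s_{N-1}$ has diagonal entries $\pm1/r$ and off-diagonal entries $\sqrt{1-r^{-2}}$, where $r$ is the difference of the two contents and $|r|\ge2$.

*Distinctness.—* By fact 1,

$$
p_\lambda\big|_{t_{N-1}=0}=\prod_{\mu=\lambda-\square}p_\mu . \tag{A1}
$$

By induction the factors are irreducible and different, so $p_\lambda$ determines the set of diagrams $\lambda-\square$. For $N\ge3$ this set determines $\lambda$. This recovers a special case of Ref. [12].

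*Irreducibility.—* Suppose $p_\lambda=F_1F_2$, with both factors monic and of positive degree in $z$. By Eq. (A1), there are $\mu\ne\mu'$ such that, at $t_{N-1}=0$, $p_\mu$ divides $F_1$ and $p_{\mu'}$ divides $F_2$. Let $\nu=\mu\cap\mu'$.

By induction we can fix real $t_1,\dots,t_{N-3}$ such that the polynomials of all diagrams with $N-2$ boxes have simple roots and no common root. Let $v$ run over an orthonormal eigenbasis of $\sum_{k\le N-3}t_ks_k$ in $S^\nu$. Denote by $v_\mu$ and $v_{\mu'}$ its two copies in $S^\lambda$, and set

$$
b(v)=\langle v_\mu,s_{N-2}v_\mu\rangle,\qquad b'(v)=\langle v_{\mu'},s_{N-2}v_{\mu'}\rangle .
$$

The transpositions $(j,N-1)$, $j\le N-2$, are conjugate under $S_{N-2}$, which preserves $S^\nu$. Fact 2 therefore gives

$$
\sum_vb(v)=\frac{d_\nu}{N-2}\,{\rm content}(\mu/\nu),
$$

and likewise for $b'$ with $\mu'$. The two contents differ, so $b(v)\ne b'(v)$ for some $v$. Fix this $v$, with eigenvalue $z_0$.

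Write $(x,y)=(t_{N-2},t_{N-1})$. At $x=y=0$, the number $z_0$ is a root of $p_\lambda$ of multiplicity exactly two, with eigenvectors $v_\mu$ and $v_{\mu'}$. It is a root of both $F_1$ and $F_2$, hence a simple root of each. By the implicit function theorem, the two nearby roots are $z_0+\ell_i(x,y)+O(x^2+y^2)$, with *linear* forms $\ell_1,\ell_2$.

On the other hand, first-order degenerate perturbation theory identifies $\ell_1,\ell_2$ with the eigenvalues of

$$
x\begin{pmatrix}b&0\\0&b'\end{pmatrix}+y\begin{pmatrix}1/r&\sqrt{1-r^{-2}}\\ \sqrt{1-r^{-2}}&-1/r\end{pmatrix}.
$$

The first matrix is diagonal because $s_{N-2}$ preserves $S^\mu$ and $S^{\mu'}$. It follows that

$$
(\ell_1-\ell_2)^2=\big[(b-b')x+2y/r\big]^2+4(1-r^{-2})\,y^2 .
$$

The quadratic form on the left has rank at most one. The one on the right has rank two, since $b\ne b'$ and $|r|\ge2$. This contradiction proves Proposition 1. ∎

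## Appendix B: Details on the exchange coefficients

*Regularity.—* On $\Omega_k$, the function $\partial_{k+1}\Psi_I$ is a signed sum of terms

$$
\phi_a(x_k)\,\phi_b'(x_k)\prod_{j\ne k,k+1}\phi_{c_j}(x_j). \tag{B1}
$$

Since $\|\phi\|_\infty\le\|\phi\|_{H^1}$, the $L^2$ norm of each term is at most the product of the $H^1$ norms of its factors. Thus $\alpha^I_k$ is a continuous polynomial function of the orbitals in $H^1(\mathbb R)$, and it does not depend on their signs. The one-body eigenvalues are simple, so they and the orbitals depend analytically on $W$ [15]. This proves the analyticity.

For Eq. (6) we may let $W$ be a compactly supported finite measure. Indeed, products of $H^1$ functions are Hölder continuous, so the mollifications of $W$ converge to $W$ in norm as forms on $H^1$. The orbitals then converge in $H^1$, and the $\alpha^I_k$ converge as well.

*A row of wells.—* Take $m>\max(I\cup I')$. Let $V=x^2/2$ outside $[0,m]$. In the well $L_j=(j-1,j)$, $1\le j\le m$, let $V=h_j$, with distinct constants $h_j\in(-7,-6)$. Add the barriers

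$$
\sum_{j=0}^m\frac{\delta(x-j)}{2\eta\theta_j},\qquad\theta_j>0 .
$$

They impose $f(j)=\eta\theta_j\,[f'(j^+)-f'(j^-)]$ on each orbital $f$.

At $\eta=0$ the wells and the two outer half-lines decouple. The only negative levels are the $m$ ground states of the wells, $u_j=\sqrt2\sin\pi(x-j+1)$ on $L_j$, with energies $e_j=h_j+\pi^2/2$. By ordering the $h_j$ we can assign the labels $0,\dots,m-1$ to the wells at will. From left to right we place $I\setminus I'$, then $I\cap I'$, then $I'\setminus I$, then the remaining labels. So $I$ occupies wells $1,\dots,N$, and $I'$ occupies wells $n+1,\dots,n+N'$.

As $\eta\to0$, monotone convergence of forms [18] shows that the orbital $f_j$ associated with well $j$ tends to $u_j$ in $H^1$. By the differential equation, its one-sided derivatives at the barriers converge too. The matching condition then gives

$$
f_j(l)/\eta\to\sqrt2\,\pi\theta_l\quad(l=j-1,\,j),\qquad f_j(l)/\eta\to0\quad\text{otherwise}.
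$$

On any interval other than $L_j$, the energy $e_j$ is not a Dirichlet eigenvalue, so $f_j$ depends continuously on its boundary values and on the energy. In the $H^1$ norm, $f_j$ is therefore $O(\eta)$ on the two adjacent intervals and $o(\eta)$ on the more distant ones. More precisely,

$$
f_j/\eta\to\theta_jy_j^+\ \text{ on }L_{j+1},\qquad f_{j+1}/\eta\to\theta_jy_j^-\ \text{ on }L_j .
$$

Here $y_j^+$ and $y_j^-$ solve the equation in those wells at energies $e_j$ and $e_{j+1}$, respectively. They equal $\sqrt2\,\pi$ at $x=j$ and vanish at the other end.

*Leading order.—* Let a set of orbitals occupy consecutive wells starting with well $p+1$, and put $j=p+k$. Split $\Omega_k$ according to the intervals that contain the coordinates.

In each term (B1), two different orbitals are evaluated at $x_k$, so at least one is outside its own well. A term can contribute at order $\eta$ only if exactly one orbital is displaced, and only into an adjacent well. Exactly $k-1$ coordinates lie to the left of $x_k$, so the two orbitals at $x_k$ must be $f_j$ and $f_{j+1}$, with $x_k$ in $L_j$ or in $L_{j+1}$. All other orbitals integrate to $1+o(1)$. With ${\rm Wr}(u,y)=uy'-u'y$, we obtain

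$$
\alpha_k=\eta^2\theta_j^2B_j+o(\eta^2),\qquad B_j=\int_{L_j}{\rm Wr}(u_j,y_j^-)^2+\int_{L_{j+1}}{\rm Wr}(u_{j+1},y_j^+)^2 .
$$

Both Wronskians have modulus $2\pi^2$ at $x=j$, so $B_j>0$. The constant $B_j$ depends only on the two wells, and not on the set of orbitals. The choice $\theta_j=\sqrt{t_j/B_j}$ for $1\le j<m$, with $\theta_0=\theta_m=1$, gives Eq. (6). ∎

## Appendix C: Details on the strong-coupling limit

*Notation.—* We add a constant to $V$ so that $H_0\ge1$, and we take all functions real. Let $q$ be the form of $H_0$. Its domain $Q=\{\psi\in H^1:|x|\psi\in L^2\}$ embeds compactly in $L^2$. Let $\tau$ be the restriction to the collision hyperplanes, which carry the measure $\sum_{i<j}\delta(x_i-x_j)\,dx$ and the scalar product $(\cdot,\cdot)$. The map $\tau$ is bounded on $Q$ and has dense range. A level satisfies

$$
q(\varphi,\psi_g)+g(\tau\varphi,\tau\psi_g)=E\langle\varphi,\psi_g\rangle\quad(\varphi\in Q),\qquad E'=\|\tau\psi_g\|^2 . \tag{C1}
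$$

Let $H_\infty$ be the operator of $q$ restricted to $\ker\tau$. By odd reflection, it acts on each chamber as $H_0$ acts on antisymmetric functions [19]. Its eigenspaces are thus spanned by the functions (3). Also, on each chamber, any $u$ in its domain is the restriction of a function in $D(H_0)\subset H^2(\mathbb R^N)$.

Let $\mathcal Ju$ be the jump of $\frac12(\partial_i-\partial_j)u$ across $x_i=x_j$, from $x_i<x_j$ to $x_i>x_j$. Green's formula and the trace inequality $\|f|_{\rm plane}\|^2\le c\|f\|\|\nabla f\|$ give

$$
q(\varphi,u)=\langle\varphi,H_\infty u\rangle-(\tau\varphi,\mathcal Ju),\qquad \|\mathcal Ju\|^2\le c\,\langle u,H_\infty u\rangle^{1/2}\|H_\infty u\| . \tag{C2}
$$

Here and below, $c$ denotes constants depending only on $N$ and $W$.

*A bound on the contact.—* We compare with the Dirichlet problem, in the spirit of large-coupling estimates [20]. For $g>0$ set $u_g=2E(H_\infty+E)^{-1}\psi_g$ and $w=\psi_g-u_g$. Subtract (C2) from (C1), take $\varphi=w$, and use $\tau w=\tau\psi_g$:

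$$
q(w,w)+E\|w\|^2+g\|\tau\psi_g\|^2=(\tau\psi_g,\mathcal Ju_g).
$$

Hence $g\|\tau\psi_g\|\le\|\mathcal Ju_g\|$. Since $\|u_g\|\le2$ and $\|H_\infty u_g\|\le2E$, every level obeys

$$
K(g)=\|g\tau\psi_g\|^2\le\|\mathcal Ju_g\|^2\le c\,E(g)^{3/2}. \tag{C3}
$$

*Boundedness of the levels.—* Equation (C1) with $\varphi=\psi_g$ gives $gE'\le E$. So $E(g)\le gE(1)$ for $g\ge1$. Equation (C3) gives $(E^{-1/2})'\ge-c/(2g^2)$. Therefore, for $g\ge g_0\ge1$,

$$
E(g)^{-1/2}\ge\big[g_0E(1)\big]^{-1/2}-\frac c{2g_0}.
$$

The right-hand side is positive for large $g_0$. Thus $E(g)$ increases to a finite limit $E(\infty)$.

*Convergence.—* Along a subsequence, $\psi_g\to\psi$ weakly in $Q$ and strongly in $L^2$. By (C3), $\tau\psi=0$. By (C1) with $\varphi\in\ker\tau$, we have $H_\infty\psi=E(\infty)\psi$. It follows that $u_g\to\psi$ in the graph norm of $H_\infty$, and so $\mathcal Ju_g\to\mathcal J\psi$.

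For $\varphi\in Q$, Eqs. (C1) and (C2) give

$$
(\tau\varphi,g\tau\psi_g)\to E(\infty)\langle\varphi,\psi\rangle-q(\varphi,\psi)=(\tau\varphi,\mathcal J\psi).
$$

Being bounded, $g\tau\psi_g$ converges weakly to $\mathcal J\psi$. By (C3), the upper limit of its norm is at most $\|\mathcal J\psi\|$, so the convergence is strong. Hence $K(g)\to\|\mathcal J\psi\|^2$ along the subsequence.

Now let $\Phi$ lie in the eigenspace of $H_\infty$ at $E(\infty)$. Evaluating $q(\Phi,\psi_g)$ with both (C1) and (C2) yields

$$
g\,[E(\infty)-E(g)]\,\langle\Phi,\psi_g\rangle=(\mathcal J\Phi,g\tau\psi_g).
$$

The choice $\Phi=\psi$ shows that $g[E(\infty)-E(g)]\to\|\mathcal J\psi\|^2$. A general $\Phi$ then gives $(\mathcal J\Phi,\mathcal J\psi)=\|\mathcal J\psi\|^2\langle\Phi,\psi\rangle$. So $\psi$ is an eigenvector of the form $\|\mathcal J\Phi\|^2$ on this finite-dimensional eigenspace. All limit points of the continuous bounded function $K(g)$ are eigenvalues of this form. They make up a connected finite set, so $K(g)$ converges.

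Finally, suppose that the eigenspace consists of a single manifold (3). On the face between the chambers $\sigma$ and $\sigma s_k$, the jump is $(c_\sigma+c_{\sigma s_k})\,\partial_{k+1}\Psi_I$. Hence

$$
\|\mathcal J\Phi\|^2=\tfrac12\sum_{\sigma,k}\alpha^I_k\,(c_\sigma+c_{\sigma s_k})^2 .
$$

This is the form of $\mathcal K^I$ in the right regular representation. Relabeling the particles acts on the left, so the part of the manifold lying in $\mathcal H_\lambda$ carries one copy of $S^\lambda$. This proves Proposition 3. ∎

## Appendix D: Details on the crossing of contacts

For $g\ge0$, the ground state of a fermionic mixture is nondegenerate, and the columns of its diagram are the populations [8]. The two states of Proposition 4 are therefore levels. Let $\Delta_W(g)$ be the energy of $3+1+1+1$ minus that of $2+2+2$. By monotone convergence [18], both energies tend to $\varepsilon_0+\dots+\varepsilon_5$, so $\Delta_W(\infty)=0$.

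At $W=0$ and $g=0$ both energies equal $6$. Their slopes are $\sum_{\nu<\nu'}\int\rho_\nu\rho_{\nu'}$, where $\rho_\nu$ are the densities of the free components. The overlaps $\sqrt{2\pi}\int\phi_a^2\phi_b^2$ equal $1,\frac12,\frac38,\frac34$ for $(a,b)=(0,0),(0,1),(0,2),(1,1)$. Thus

$$
\sqrt{2\pi}\,\Delta_0'(0)=\Big[3\big(1+\tfrac12+\tfrac38\big)+3\Big]-3\big(1+1+\tfrac34\big)=\tfrac38>0 .
$$

So $\Delta_0(g_1)>0$ for some $g_1>0$. By the variational principle, $|\Delta_W-\Delta_0|\le12\|W\|_\infty$ for all $g\ge0$. If $\|W\|_\infty<\Delta_0(g_1)/24$, then $\Delta_W(g_1)$ exceeds both $\Delta_W(0)$ and $\Delta_W(\infty)$. Hence $\Delta_W$ has a maximum at some $0<g<\infty$. By Eq. (2), the two contacts coincide there. ∎
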